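\documentclass[12pt, oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{emp}[thm]{}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Thue equations and the method of Mumford}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(x,y)\in\bZ[x,y]$ be a binary form of degree $n\ge 4$ and discriminant
$D\ne0$, and let $h\neq 0$ be an integer. Write $N(F,h)$ for the number of
solutions of $F(x,y)=h$ in coprime integers, and $\omega(m)$ for the number of
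prime factors of $m$. We prove, with an absolute constant $C$:

\medskip
\noindent{\bf Theorem.} {\it For all $F$ and $h$,
$$N(F,h)\le C\,n^2(n+\log|h|)\log(n|h|)\,|h|^{1/n^2}.$$
If $n$ is prime, then also
$N(F,h)\le n^{C+C\omega(hD)/n^2}\,|D|^{C/n^3}$.}
\medskip

In particular, $N(F,h)=O(n^6)$ whenever $|h|\le e^{n^2}$, with no hypothesis on
the coefficients of $F$ or on a Mordell-Weil rank. The proof applies the
arithmetic Hodge index theorem to the curve $F(x,y)=hz^n$, using Green
functions supported on discs that avoid the roots of $F$.
\end{abstract}

\maketitle

Let $F(x,y)\in\bZ[x,y]$ be a binary form of degree $n\ge4$ with discriminant
$D\ne0$, and let $h$ be a nonzero integer. The equation $F(x,y)=hz^n$ defines a
smooth plane curve $X_{F,h}/\bQ$ of genus $g=(n-1)(n-2)/2$. We write $r$ for
the Mordell-Weil rank of its jacobian over $\bQ$. By a {\it solution} we always
mean a pair of coprime integers with $F(x,y)=h$, and $N(F,h)$ is the number of
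solutions.

Erd\H os, Stewart, and Tijdeman asked whether $N(F,h)$ is bounded in terms of
$n$ alone (see \cite{Ste}, p.~816). In all known examples $N(F,h)=O(n)$, so one
hopes for a bound that is at worst polynomial in $n$. The following results
give such a bound under restrictions on $h$ or on $r$.

\medskip
\noindent{\bf Theorem} (Bombieri-Schmidt \cite{BS}, Stewart \cite{Ste}).
{\it There is an absolute constant $C$ such that
$N(F,h)\le Cn^{1+\omega(h)}$. If $\gcd(h,D)=1$, then
$N(F,h)\le Cn^{2+3\omega(h)/n}$.}

\medskip
\noindent{\bf Theorem} (Lorenzini-Tucker \cite{LT}).
{\it If $r<g$, then $N(F,h)\le 2n^3-2n-3$.}

\medskip
\noindent{\bf Theorem} (Yu-Yuan-Zhou \cite{YYZ}).
{\it $|X_{F,h}(\bQ)|\le 10^{13}g^{8+3r/g}$.}
\medskip

The last theorem holds for all curves of genus $g\geq 2$, and makes explicit
the uniform bound of \cite{DGH} and \cite{Kuh}. Linear bounds are also known
when $|D|$ is large compared with $|h|$ (see \cite{Gyo}). Our main theorem makes
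no assumption on $r$, on $D$, or on the factorization of $h$.

\medskip
\noindent{\bf Theorem \ref{thm.main}.} {\it There is an absolute constant $C$
such that
$$N(F,h)\le C\,n^2(n+\log|h|)\log(n|h|)\,|h|^{1/n^2}.$$}

Thus, for each fixed $A$, the number $N(F,h)$ is bounded by a polynomial in $n$
throughout the range $|h|\le n^{An^2}$. An integer in this range can have on
the order of $n^2$ prime factors, and Stewart's bound is then exponential in
$n$. In prime degree we can replace the size of $h$ by its number of prime
factors, at the cost of a mild dependence on $D$.

\medskip
\noindent{\bf Theorem \ref{thm.prime}.} {\it There is an absolute constant $C$
such that, for $n$ prime,
$$N(F,h)\le n^{C+C\omega(hD)/n^2}\,|D|^{C/n^3}.$$}

Both bounds still grow with $h$, so they do not settle the question of Erd\H os,
Stewart, and Tijdeman. By \cite{CHM}, a positive answer for each $n\ge4$ follows
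from the Bombieri-Lang conjecture. Alp\"oge has just announced proofs of that
conjecture and of Vojta's; according to \cite[1.4]{Tur}, the accompanying
archive contains the statements but not the proofs. Bounds for Thue equations
that assume these statements are discussed in \cite{Chu}. They involve
constants or thresholds depending on $n$, and we know of no way to deduce from
them a bound that is polynomial in $n$. We make no use of the announced results.

The arguments of \cite{BS} and \cite{Ste} take place on $\bP^1$. Modulo each
prime dividing $h$, a solution is congruent to a root of $F$, and two solutions
cannot choose the same root too often. We work instead on the cover
$X_{F,h}\to\bP^1$. The $n^2$ in our exponents is, in effect, the genus of this
cover, which enters through Mumford's gap principle \cite{Mum}. The usual error
term in that principle depends on the curve, and is too large for our purposes.
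We avoid it by giving each solution its own Green functions, supported on discs
over which the cover splits.

Several ideas used below are borrowed. Green functions of this kind come from
capacity theory (\cite{Rum}, \cite{Bos}). Silverman \cite{Sil} counted solutions
of Thue equations in the Mordell-Weil lattice. Helfgott and Venkatesh \cite{HV}
combined a gap principle with proximity at one place and with the bound of
Kabatiansky and Levenshtein, a bound also used in \cite{YYZ}. Our covering of the
real curve is in the spirit of \cite{BS} and \cite{Thu}. Finally, the factor
$|h|^{1/n^2}$ is the one that the theorem of Bombieri and Pila \cite{BP} gives
for the solutions in a box of side $|h|^{1/n}$. Theorem \ref{thm.main} shows
that it accounts for all solutions, uniformly in $F$.

The first section contains the form of Mumford's method that we need. In the
second, we cover the solutions by arcs, construct the discs, and prove
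Theorem \ref{thm.main}. The third brings in the Mordell-Weil group and proves
Theorem \ref{thm.prime}. The letter $C$ denotes a positive absolute constant,
which may change from line to line, and all implied constants are absolute.
Dividing $F$ and $h$ by the content of $F$, we may and do assume that this
content is $1$.

\section{The method of Mumford}

Let $Y/\bQ$ be a smooth, projective, geometrically connected curve. An
{\it adelic divisor} $\ov E$ on $Y$ consists of a $\bQ$-divisor $E$ and, for
each place $v$ of $\bQ$, a Galois-invariant Green function $g_v$ for $E$. The
function $g_\infty$ is defined on $Y(\bC)$, and $g_p$ on the Berkovich space of
$Y$ over $\bC_p$. We only use adelic divisors for which $g_\infty$ defines a
smooth metric, each $g_p$ comes from a model over a finite extension of $\bQ_p$,
and a single model over $\bZ$ serves for almost all $p$. We write $\mu_v$ for the
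curvature measure of $g_v$.

\begin{emp}\label{facts}
The intersection number of adelic divisors is symmetric and bilinear, and
satisfies the projection formula. We recall its other properties (see
\cite{Zha} and \cite{CL}, and, for c), \cite{Fal} and \cite{Hri}).
\begin{enumerate}
\item[a)] If $E$ and $E'$ have disjoint supports, then
$$\ov E\cdot\ov E{}'=\sum_v\Big(g_v(E')+\int g'_v\,d\mu_v\Big).$$
\item[b)] If $E=P$ is a rational point and $t\in\bQ(Y)$ is a local parameter at
$P$, then
$$\ov E\cdot\ov E=\sum_v\Big((g_v+\log|t|_v)(P)+\int g_v\,d\mu_v\Big).$$
\item[c)] (Hodge index theorem.) On adelic divisors of degree $0$, the form
$\langle\ov E,\ov E{}'\rangle:=-\ov E\cdot\ov E{}'$ is positive semidefinite.
Moreover, $\langle \ov E,\ov E\rangle=0$ when a multiple of $E$ is principal and
all the $\mu_v$ vanish.
\item[d)] A smooth real function $\varphi$ on $Y(\bC)$, invariant under
conjugation, defines an adelic divisor with $E=0$. Its curvature is
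$\Delta\varphi/2\pi$, and its squared norm is $\|\nabla\varphi\|^2/2\pi$, where
$\|\nabla\varphi\|^2$ is the Dirichlet integral.
\end{enumerate}
Extending scalars to $\bR$ and dividing by the null space, we regard adelic
divisors of degree $0$ as vectors in a real inner product space.
\end{emp}

\begin{emp}\label{discs}
Fix a smooth rotation-invariant probability measure $\mu$ on $\bC$, supported in
the annulus $1/4\le|T|\le1/2$, and let
$$G(T):=\int\log^+|S/T|\,d\mu(S).$$
This is a Green function for $T=0$ with curvature $\mu$. It vanishes for
$|T|\ge1/2$, and
\begin{equation}\label{eq.G}
\log^+\frac1{4|T|}\le G(T)\le\log^+\frac1{|T|}.
\end{equation}

Let $\pi:X\to\bP^1$ be a map of degree $n$ over $\bQ$, with $X$ of genus at
least $2$. Let $P\in X(\bQ)$ and $Q:=\pi(P)$. Suppose that we are given
coordinates $t$ and $T$ on $\bP^1$ vanishing at $Q$, defined over $\bQ$ and over
$\bR$ respectively, and radii $r_p\in p^{\bQ}$, almost all equal to $1$. Assume
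that $\pi$ splits into $n$ disjoint sheets over the complex disc $|T|<1$, and
over each $p$-adic disc $|t|_p<r_p$.

Let $\ov Q$ be the divisor $Q$ with the Green functions $\log^+(r_p/|t|_p)$ and
$G(T)$. Let $\ov P$ be the divisor $P$ with the Green functions $g_{P,v}$
obtained by pulling these back to the sheet containing $P$ and extending by
zero. At a prime $p$, the function $g_{P,p}$ comes from a semistable model in
which this sheet is a residue class, and its curvature is the Dirac mass at the
boundary point of the sheet. For almost all $p$, the sheet is the residue class
of $P$ in the smooth model. We put
$$e(P):=\ov P-\tfrac1n\pi^*\ov Q,\qquad
\kappa(P):=\log\Big|\frac{dT}{dt}(Q)\Big|-\sum_p\log r_p.$$
The adelic divisor $e(P)$ has degree $0$.
\end{emp}

\begin{prop}\label{pro.gram}
We have $\|e(P)\|^2=(1-1/n)\kappa(P)+O(1)$. If $P'$ is a second rational point
equipped with such discs, and $Q'\ne Q$, then
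$$\langle e(P),e(P')\rangle\le\tfrac1n\,\ov Q\cdot\ov Q{}'-g_{P,\infty}(P').$$
\end{prop}

\noindent{\bf Proof:} By construction $\pi_*\ov P=\ov Q$, so the projection
formula gives
$$\langle e(P),e(P')\rangle=\tfrac1n\,\ov Q\cdot\ov Q{}'-\ov P\cdot\ov P{}',$$
also when $P'=P$. By \ref{facts} b), both $\ov P\cdot\ov P$ and
$\ov Q\cdot\ov Q$ are equal to
$$-\kappa(P)+\int\log|S|\,d\mu(S)+\int G\,d\mu.$$
This proves the first statement. All our Green functions and curvatures are
nonnegative, so \ref{facts} a) shows that
$\ov P\cdot\ov P{}'\ge g_{P,\infty}(P')$. This proves the second. \qed

\medskip
In section \ref{sec.ref} we will need the following bound for spherical codes.

\begin{lem}\label{lem.code}
Let $0<\varepsilon\le1/8$. If $m$ unit vectors of $\bR^d$ have pairwise inner
products at most $\varepsilon$, then $m\le\varepsilon^{-C(1+\varepsilon^2d)}$.
\end{lem}

\noindent{\bf Proof:} We may enlarge $d$ and assume that $\varepsilon^2d\ge1$.
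Let $t_k$ be the largest zero of the Gegenbauer polynomial of degree $k$ attached
to the unit sphere of $\bR^d$. Kabatiansky and Levenshtein \cite{KL} proved that
$$m\le\frac4{1-t_{k+1}}\binom{k+d-2}k\quad\text{whenever }\varepsilon\le t_k.$$
The number $t_k$ is the largest eigenvalue of the symmetric tridiagonal matrix
with zero diagonal and off-diagonal entries $a_1,\dots,a_{k-1}$, where
$$a_j^2=\frac{j(j+d-3)}{(2j+d-2)(2j+d-4)}.$$
For $j\le d/16$ we have $j/2d\le a_j^2\le j/d$. Take
$k:=1+\lceil2\varepsilon^2d\rceil$, so that $k\le4\varepsilon^2d\le d/16$. Then
$t_k\ge a_{k-1}\ge\varepsilon$ and $t_{k+1}\le2\max_{j\le k}a_j\le1/2$. Hence
$m\le8(2ed/k)^k\le8(e/\varepsilon^2)^{4\varepsilon^2d}$. \qed

\section{Constructing arcs and discs on Thue curves}

From now on $X:=X_{F,h}$ and $\pi(x:y:z):=(x:y)$. To a real point $w=(x,y)$ of
the curve
$$\Gamma:=\{w\in\bR^2\mid F(w)=h\}$$
we attach the point $P_w:=(x:y:1)$ of $X$.

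\begin{emp}{\bf The real curve.}
Factor $F=L_1\cdots L_n$ into linear forms over $\bC$. Given $w\in\Gamma$, let
$u\in\bR^2$ be the vector with $\det(w,u)=1$ for which the numbers
$\beta_j:=L_j(u)/L_j(w)$ have sum zero. Define
$$\rho(w):=\max_{j,k}|\beta_j-\beta_k|
=\max_{j,k}\frac{|\det(L_j,L_k)|}{|L_j(w)L_k(w)|}.$$
Then $|\beta_j|\le\rho(w)$ and $F(aw+bu)=h\prod(a+\beta_jb)$. Since $|D|\ge1$,
\begin{equation}\label{eq.disc}
\prod_{j\ne k}|\beta_j-\beta_k|\ge|h|^{2-2n},\qquad\text{and so}\qquad
\rho(w)\ge|h|^{-2/n}.
\end{equation}
Let $w'=aw+bu$ be a second point of $\Gamma$, so that $b=\det(w,w')$, and put
$\gamma_j:=L_j(w')/L_j(w)=a+\beta_jb$. Then $\prod\gamma_j=1$, the number $a$ is
the mean of the $\gamma_j$, and
\begin{equation}\label{eq.gamma}
\rho(w)|b|=\max_{j,k}|\gamma_j-\gamma_k|,\qquad
\rho(w')=\max_{j,k}\frac{|\beta_j-\beta_k|}{|\gamma_j\gamma_k|}.
\end{equation}
We keep this notation whenever two points $w$ and $w'$ are compared.

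We measure length on $\Gamma$ with the line element $\max_j|dL_j/L_j|$. If $w$
and $w'$ lie on an arc of length at most $\ell$, then each $\gamma_j$ is the
exponential of a complex number of modulus at most $\ell$. For $\Lambda\ge1$, let
$\Gamma(w,\Lambda)$ be the set of $w'\in\Gamma$ such that
$\big|\log|\gamma_j|\big|\le\Lambda$ for all $j$.
\end{emp}

\begin{lem}\label{lem.length}
The set $\Gamma(w,\Lambda)$ has length at most $6n^2\Lambda$. For any $\ell>0$,
it is covered by $O(n^2(1+\Lambda/\ell))$ arcs of length at most $\ell$.
\end{lem}

\noindent{\bf Proof:} By B\'ezout's theorem, a conic $|L_j|^2=c$ meets $\Gamma$
in at most $2n$ points. Hence the total variation of $\log|L_j|$ on
$\Gamma(w,\Lambda)$ is at most $4n\Lambda$. A ray from the origin meets $\Gamma$
at most once. Thus $\arg L_j$ is either locally constant or injective on
$\Gamma$, and has total variation at most $2\pi$. Summing over $j$ gives the
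bound for the length. The compact set $\Gamma(w,\Lambda)$ has at most $4n^2$
boundary points in $\Gamma$, and $\Gamma$ contains at most one closed curve. So
$\Gamma(w,\Lambda)$ has $O(n^2)$ components, and the second statement follows.
\qed

\begin{lem}\label{lem.box}
Let $B\ge1$. If $\rho(w)\le e^B$ and $\rho(w')\le e^B$, then
$w'\in\Gamma(w,3nB+3\log|h|)$.
\end{lem}

\noindent{\bf Proof:} By \eqref{eq.gamma},
$|\gamma_j\gamma_k|\ge e^{-B}|\beta_j-\beta_k|$. Multiplying over $k\ne j$, we get
$$|\gamma_j|^{n-2}\ge\prod_{k\ne j}e^{-B}|\beta_j-\beta_k|.$$
Every factor on the right is at most $1$. Therefore, by \eqref{eq.disc},
$$\sum_j\log^+|1/\gamma_j|\le\frac{n(n-1)B+(2n-2)\log|h|}{n-2}\le3nB+3\log|h|.$$
Since $\prod\gamma_j=1$, the left side is also equal to
$\sum_j\log^+|\gamma_j|$. \qed

\medskip
We will use a weak form of the quantitative Roth theorem (\cite{BvdP}; see also
\cite[Chapter II]{Sch}). Write $H(\xi)$ for the height of $\xi\in\bQ$. If
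$\alpha$ is an algebraic number of degree at most $n$ and Mahler measure $M$,
then $O(n)$ rational numbers $\xi$ satisfy both $|\alpha-\xi|\le H(\xi)^{-3}$ and
$\log H(\xi)\ge C(1+\log M)$.

\begin{prop}\label{pro.arcs}
Call a solution $w$ ordinary if $\log\rho(w)\le2+(\log|h|)/n$.
\begin{enumerate}
\item[\rm a)] For any $\ell>0$, the ordinary solutions lie on
$O\big(n^2(1+(n+\log|h|)/\ell)\big)$ arcs of length at most $\ell$.
\item[\rm b)] All but $O(n^3\log n)$ solutions are ordinary.
\end{enumerate}
\end{prop}

\noindent{\bf Proof:} Part a) follows from \ref{lem.length} and \ref{lem.box}.

To prove b), let $B\ge2+(\log|h|)/n$, and consider the solutions with
$B\le\log\rho\le2B$. By the same lemmas, they lie on $O(n^3)$ arcs of length at
most $B/2$. If such an arc contained two of them, $w$ and $w'\ne\pm w$, then
$|\det(w,w')|\ge1$, and \eqref{eq.gamma} would give $e^B\le2e^{B/2}$. This is
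false. So each such range of $\log\rho$ contains $O(n^3)$ solutions.

Let $w_0$ be a solution that is not ordinary, with $B_0:=\log\rho(w_0)$ as small
as possible. It now suffices to show that all but $O(n^2)$ solutions have
$\log\rho\le Cn^4B_0$. After a change of variables in ${\rm SL}_2(\bZ)$, we may
assume that $w_0=(1,0)$ and $F=h\prod(x-\alpha_jy)$, where the mean of the
$\alpha_j$ has modulus at most $1/2$. The $\alpha_j$ form a set of diameter
$e^{B_0}$, and $|h|\le e^{nB_0}$. Hence $|\alpha_j|\le2e^{B_0}$, each $\alpha_j$
has Mahler measure at most $e^{3nB_0}$, and \eqref{eq.disc} shows that
$|\alpha_j-\alpha_k|\ge e^{-2n^2B_0}$ for $j\ne k$.

Let $w=(x,y)$ be a solution with $y\ne0$, let $H:=\max(|x|,|y|)$, and let
$\alpha_j$ be a root nearest to $x/y$. From $\prod_k|x/y-\alpha_k|=|y|^{-n}$ we
obtain
$$H\le3e^{B_0}|y|\qquad\text{and}\qquad|x/y-\alpha_j|\le e^{3n^3B_0}|y|^{-4}.$$
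If $\log H\ge Cn^3B_0$, it follows that $|x/y-\alpha_j|\le H^{-3}$. By the
quantitative Roth theorem, there are $O(n^2)$ such solutions. For the others,
$|x-\alpha_ky|\le e^{Cn^3B_0}$ for all $k$. Since these $n$ numbers have product
$1$, the second formula in \eqref{eq.gamma} gives $\log\rho(w)\le Cn^4B_0$. \qed

\begin{emp}{\bf The discs attached to a solution.}\label{emp.discs}
For a prime $p$, let $\dist_p$ be the chordal distance on $\bP^1(\bC_p)$, and let
$\alpha_1,\dots,\alpha_n\in\bP^1(\bC_p)$ now denote the roots of $F$. For
solutions $w$ and $w'$ we have $\dist_p(w,w')=|\det(w,w')|_p$. Since $F$ has
content $1$,
\begin{equation}\label{eq.gauss}
\prod_j\dist_p(w,\alpha_j)=|h|_p,\qquad
\prod_{j\ne k}\dist_p(\alpha_j,\alpha_k)=|D|_p.
\end{equation}
Put $d_p(w):=\min_j\dist_p(w,\alpha_j)$, and
$$\lambda(w,w'):=-\sum_p\log\max\big(d_p(w),\dist_p(w,w')\big),\qquad
\lambda(w):=\lambda(w,w).$$
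Then $0\le\lambda(w)\le\log|h|$, and $\lambda(w,w')\le\log|\det(w,w')|$ if
$w'\ne\pm w$.

Given a solution $w$, choose $u_0\in\bZ^2$ with $\det(w,u_0)=1$. Define the
coordinates and radii of \ref{discs} by
$$t(aw+bu_0):=b/a,\qquad T_w(aw+bu):=\rho(w)\,b/a,\qquad r_p:=|n|_p^2\,d_p(w).$$
The complex disc $|T_w|<1$ contains no root of $F$, so $\pi$ splits over it. In
the coordinate $t$, the cover is obtained by extracting an $n$-th root of
$\prod_j(1-t/t(\alpha_j))$, and $|t(\alpha_j)|_p\ge d_p(w)$. The binomial series
for $(1-x)^{1/n}$ converges when $|x|_p<|n|_p^2$. So $\pi$ also splits over the
disc $|t|_p<r_p$.

We write $e_w:=e(P_w)$. Proposition \ref{pro.gram} gives
\begin{equation}\label{eq.norm}
\|e_w\|^2=(1-1/n)\big(\lambda(w)+\log\rho(w)+2\log n\big)+O(1).
\end{equation}
The coordinate $T_w$ makes sense for every $w\in\Gamma$. If $w'=aw+bu$ is a
second point of $\Gamma$, and $T:=T_w$, then
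\begin{equation}\label{eq.T}
T_{w'}=\frac{\rho(w')}{\rho(w)}\cdot
\frac{aT-\rho(w)b}{\frac1n\sum_j\gamma_j^{-1}\big(1+\beta_jT/\rho(w)\big)}.
\end{equation}
Indeed, for any vector $q$, the value $T_{w'}(q)$ is $\rho(w')\det(w',q)$
divided by the mean of the $L_j(q)/L_j(w')$, and we may take
$q=w+(T/\rho(w))u$.
\end{emp}

The next proposition is our gap principle. The coefficients of $F$ do not appear
in it.

\begin{prop}\label{pro.gap}
Let $w$ and $w'\ne\pm w$ be solutions on an arc of length at most $\ell$. Then
$$\langle e_w,e_{w'}\rangle\le
\frac1n\Big(\frac2n\log|h|-\lambda(w,w')+4\ell+C\Big)-\log^+\frac1{20\ell}.$$
\end{prop}

\noindent{\bf Proof:} We compute $\ov Q\cdot\ov Q{}'$ using \ref{facts} a). Write
$\rho:=\rho(w)$.

Let $p$ be a prime. The open discs attached to $w$ and $w'$ are disjoint or
equal, since $d_p(w)=d_p(w')$ as soon as they meet. In either case the Green
function of $\ov Q{}'$ vanishes at the boundary point of the disc of $w$. So the
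term at $p$ is at most $\log^+(d_p(w)/|b|_p)$. The sum of these terms over all
primes is at most $\log|b|-\lambda(w,w')$.

There are two terms at infinity. The first is $G(\rho b/a)$. We have
$|a|\le e^\ell$ and $\rho|b|\le2e^\ell$, so \eqref{eq.G} and \eqref{eq.disc} give
$$\log|b|+G(\rho b/a)\le\log\frac{\max(\rho|b|,|a|)}\rho
\le\ell+1+\frac2n\log|h|.$$
The second is $\int G(T_{w'})\,d\mu(T)$. For $|T|\le1/2$, formula \eqref{eq.T}
shows that $|T_{w'}|\ge\frac12e^{-3\ell}|aT-\rho b|$. Moreover,
$|a|+\rho|b|\ge\max|\gamma_j|\ge1$. If $\rho|b|\ge|a|$, then
$|aT-\rho b|\ge1/4$ on the support of $\mu$. Otherwise $|a|\ge1/2$. Since $\mu$
is smooth, the integral of $\log^+(1/|aT-\rho b|)$ is $O(1)$ in both cases. So
the second term is at most $3\ell+C$, and
$$\ov Q\cdot\ov Q{}'\le\frac2n\log|h|-\lambda(w,w')+4\ell+C.$$

Suppose finally that $\ell<1/20$. At every point of the arc we have
$|\gamma_j-1|\le2\ell$ for all $j$, and hence $|T_w|\le5\ell$. The arc therefore
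stays on the sheet containing $P_w$, and \eqref{eq.G} gives
$g_{P_w,\infty}(P_{w'})\ge\log(1/20\ell)$. Now apply \ref{pro.gram}. \qed

\begin{lem}\label{lem.mean}
Let $W$ be a set of $m\ge1$ solutions, and let
$A:=m^{-2}\sum_{w,w'\in W}\lambda(w,w')$. Then
\begin{enumerate}
\item[\rm a)] $A\ge(\log|h|)/n$.
\item[\rm b)] $\log|h|\le\frac1m\sum_{w\in W}\lambda(w)+\sqrt{A\log|D|}$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:} For each prime $p$ and each $s>0$, the closed discs of
radius $e^{-s}$ partition $\bP^1(\bC_p)$. Given such a disc, let $k$ be the number
of roots of $F$ in it, and let $\theta$ be the proportion of $W$ in it. If $f$ is
a function of the disc, put
$$I(f):=\sum_p\int_0^\infty\sum_{\text{discs with }k\ge1}f\ ds.$$
The definitions and \eqref{eq.gauss} give
$$I(\theta)=\frac1m\sum\lambda(w),\quad I(\theta^2)=A,\quad
I(\theta k)=\log|h|,\quad I(k(k-1))=\log|D|.$$
Part b) follows by applying the Cauchy-Schwarz inequality to $I(\theta(k-1))$.

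For a), fix $p$ and a root $\alpha$, and let $w$ be an element of $W$ nearest to
$\alpha$. Every disc that contains $\alpha$ and has $\theta>0$ contains $w$. So
the integral of $k$ over these discs is at most $-\log|h|_p$. Summing over
$\alpha$ and $p$, we find that $I(k^2\,1_{\theta>0})\le n\log|h|$. The
Cauchy-Schwarz inequality now gives $(\log|h|)^2\le A\,n\log|h|$. \qed

\begin{emp}{\bf Application of the method of Mumford.}
On a short enough arc, the vectors $e_w$ have negative inner products on
average. This gives our main theorem.
\end{emp}

\begin{thm}\label{thm.main}
Let $F\in\bZ[x,y]$ be a binary form of degree $n\ge4$ with nonzero discriminant,
and let $h\ne0$. Then
$$N(F,h)\le C\,n^2(n+\log|h|)\log(n|h|)\,|h|^{1/n^2}.$$
In particular, $N(F,h)\le Cn^6|h|^{2/n^2}$.
\end{thm}

\noindent{\bf Proof:} Let $\ell:=c\,|h|^{-1/n^2}$, where $c<1/20$ is a positive
constant to be chosen. Let $W$ be the set of ordinary solutions on an arc of
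length at most $\ell$, and let $m:=|W|$. No two elements of $W$ are opposite,
since all the $\gamma_j$ are close to $1$. By \eqref{eq.norm}, we have
$\|e_w\|^2\le C\log(n|h|)$ for $w\in W$. By \ref{lem.mean} a),
$$\sum_{w\ne w'}\lambda(w,w')\ge\frac{m(m-1)}n\log|h|-m\log|h|.$$
Summing \ref{pro.gap} over all pairs, we obtain
$$0\le\Big\|\sum_{w\in W}e_w\Big\|^2
\le Cm\log(n|h|)+m(m-1)\Big(\frac{\log|h|}{n^2}+C+\log(20\ell)\Big).$$
The last bracket equals $C+\log(20c)$, and we choose $c$ so that it is at most
$-1$. Then $m\le C\log(n|h|)$. The first bound now follows from \ref{pro.arcs}.
The second follows from the first, since $(n+\log|h|)^2\le Cn^4|h|^{1/n^2}$. \qed

\section{Some refinements}\label{sec.ref}

On a long arc the inner products in \ref{pro.gap} may be positive, but they
remain small compared with $\log|h|$. We show in this section that the vectors
$e_w$ also lie close to a subspace of controlled dimension, so that
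\ref{lem.code} applies.

For $w\in\Gamma$, let $\mu_w$ be the measure on $X(\bC)$ obtained by lifting
$\mu$, through the coordinate $T_w$, to the sheet containing $P_w$.

\begin{lem}\label{lem.energy}
Let $w$ and $w'$ lie on an arc of length at most $\ell$. For every smooth
function $\varphi$ on $X(\bC)$,
$$\Big|\int\varphi\,d(\mu_w-\mu_{w'})\Big|\le Cn\sqrt\ell\,\|\nabla\varphi\|.$$
\end{lem}

\noindent{\bf Proof:} Let $U_w$ be the part of the sheet containing $P_w$ on
which $|T_w|<2/3$. Suppose first that the arc has length $\delta$, with $\delta$
smaller than a suitable absolute constant. By \eqref{eq.gamma} and \eqref{eq.T},
we have $T_{w'}=T_w+O(\delta)$ on the disc $|T_w|<1$. So $\mu_w$ and $\mu_{w'}$
are both supported in $U_w$, and their densities in the coordinate $T_w$ differ
by $O(\delta)$. Since they have the same mass, Poincar\'e's inequality gives
$$\Big|\int\varphi\,d(\mu_w-\mu_{w'})\Big|
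\le C\delta\,\|\nabla\varphi\|_{L^2(U_w)}.$$

In general, cut the arc from $w$ to $w'$ into pieces of equal small length
$\delta$, with initial points $w_i$. If $U_{w_i}$ contains a point above the
vector $q$, then the $n$ numbers $|L_j(q)/L_j(w_i)|$ are within a factor $5$ of
each other. So if $U_{w_i}$ meets $U_{w_{i'}}$, the numbers
$|L_j(w_{i'})/L_j(w_i)|$ are within a factor $25$ of each other. Their product
is $1$, and hence the piece starting at $w_{i'}$ lies in $\Gamma(w_i,5)$. By
\ref{lem.length}, no point belongs to more than $30n^2/\delta$ of the sets
$U_{w_i}$. Therefore
$$\Big(\sum_i\delta\,\|\nabla\varphi\|_{L^2(U_{w_i})}\Big)^2
\le\ell\sum_i\delta\,\|\nabla\varphi\|^2_{L^2(U_{w_i})}
\le30n^2\ell\,\|\nabla\varphi\|^2,$$
and the lemma follows. \qed

\begin{prop}\label{pro.dim}
Let $W$ be a set of solutions on an arc of length at most $\ell$. There is a
subspace $V$ of dimension at most $r+1+n^2\omega(hD)+n^4$ such that every $e_w$
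with $w\in W$ is within distance $Cn\sqrt\ell$ of $V$.
\end{prop}

\noindent{\bf Proof:} The curvature $\nu_w$ of $e_w$ at infinity is $\mu_w$ minus
the mean of its $n$ translates under the Galois group of $\pi$. Fix $w_0\in W$,
and let $\varphi_w$ solve $\Delta\varphi_w/2\pi=\nu_{w_0}-\nu_w$. Applying
\ref{lem.energy} to $\varphi_w$ and to its translates, we get
$$\frac1{2\pi}\|\nabla\varphi_w\|^2=\Big|\int\varphi_w\,d(\nu_{w_0}-\nu_w)\Big|
\le Cn\sqrt\ell\,\|\nabla\varphi_w\|.$$
By \ref{facts} d), the adelic divisor $e'_w:=e_w+\varphi_w$ is within distance
$Cn\sqrt\ell$ of $e_w$. Its curvature at infinity is $\nu_{w_0}$. Let $V$ be the
span of the $e'_w$.

Let $\Xi_p$ be the preimage under $\pi$ of the set of boundary points of the
$p$-adic discs attached to the elements of $W$. The curvature of each $e'_w$ at
$p$ is a measure of mass zero supported on $\Xi_p$. If $p\nmid nhD$, then $\Xi_p$
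is a single point, and the curvature vanishes.

We bound $|\Xi_p|$ at the other primes by an argument of \cite[section 2]{LT}.
Suppose that $p\mid h$, and that $\alpha$ is a root nearest to $w$. Then
\eqref{eq.gauss} reads
$$\prod_j\max\big(d_p(w),\dist_p(\alpha,\alpha_j)\big)=|h|_p.$$
The left side is strictly increasing in $d_p(w)$. Thus $\alpha$ determines the
closed disc with center $w$ and radius $d_p(w)$, and at most $n$ such discs occur.
The $\bQ_p$-points of each of them are covered by at most $|n|_p^{-2}$ closed
discs of radius $r_p$. If $p\nmid h$, then $r_p=|n|_p^2$ for every $w$, and at
most $2|n|_p^{-2}$ boundary points occur. In both cases,
$|\Xi_p|\le n^2|n|_p^{-2}$. Hence
$$\sum_{p\mid nhD}|\Xi_p|\le n^2\omega(hD)+n^4.$$

Let $J$ be the jacobian of $X$. To $(c_w)\in\bQ^W$ associate the sum $\sum c_w$,
the class of $\sum c_we'_w$ in $J(\bQ)\otimes\bQ$, and the curvatures of
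$\sum c_we'_w$ at the primes dividing $nhD$. This linear map has rank at most
$r+1+n^2\omega(hD)+n^4$. On its kernel, $\sum c_we'_w$ has norm zero by
\ref{facts} c). This gives the bound for $\dim V$. \qed

\begin{prop}\label{pro.rank}
For every $n\ge4$,
$$N(F,h)\le n^{C+C\omega(hD)/n^2+Cr/n^4}\,|D|^{32/n^3}.$$
\end{prop}

\noindent{\bf Proof:} For bounded $n$, this follows from the bound
$Cn^{1+\omega(h)}$. So we may assume that $n$ is large. Put $\eta:=\log|h|$. If
$\eta\le n^2$ or $\log|D|\ge n\eta/16$, the result follows from \ref{thm.main}.
We assume that neither holds.

Let $\ell:=\eta/n^4$. By \ref{pro.arcs}, the ordinary solutions lie on $O(n^6)$
arcs of length at most $\ell$. It suffices to bound the size of a set $W$ of
solutions on one of these arcs, no two of which are opposite. For distinct
$w,w'\in W$, formulas \eqref{eq.disc} and \eqref{eq.gamma} give
$$\lambda(w,w')\le\log|\det(w,w')|\le2\eta/n+\ell+1\le3\eta/n.$$
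Any $n$ elements of $W$ therefore have $A\le4\eta/n$ in the notation of
\ref{lem.mean}. By part b) of that lemma, the mean of $\lambda(w)$ over these
elements is at least $\eta/2$. After discarding fewer than $n$ elements, we may
thus assume that $\lambda(w)\ge\eta/2$ for all $w\in W$. Now \eqref{eq.disc},
\eqref{eq.norm}, and \ref{pro.gap} give
$$\|e_w\|^2\ge\eta/3,\qquad\langle e_w,e_{w'}\rangle\le C\eta/n^2
\quad(w\ne w').$$

Let $f_w$ be the orthogonal projection of $e_w$ on the space $V$ of
\ref{pro.dim}. Then $\|e_w-f_w\|^2\le Cn^2\ell=C\eta/n^2$, so that
$$\|f_w\|^2\ge\eta/4,\qquad\langle f_w,f_{w'}\rangle\le C\eta/n^2
\quad(w\ne w').$$
Lemma \ref{lem.code} applies to the vectors $f_w/\|f_w\|$, with
$\varepsilon=C/n^2$. It gives $|W|\le n^{C(1+\dim V/n^4)}$, as required. \qed

\medskip
In prime degree, a descent of the kind studied by Poonen and Schaefer \cite{PS}
lets us eliminate $r$.

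\begin{lem}\label{lem.descent}
If $n$ is prime, then
$r\le C\big(n^2+n^2\omega(hD)+n\log_n|D|\big)$.
\end{lem}

\noindent{\bf Proof:} After a change of variables in ${\rm SL}_2(\bZ)$, we may
assume that $f(x):=F(x,1)$ has degree $n$. Let $K:=\bQ(\zeta)$, where $\zeta$ is
a primitive $n$-th root of unity. The ring $\bZ[\zeta]$ acts on $J$ over $K$. Put
$\phi:=1-\zeta$. By \cite[13.4]{PS}, the $\bZ[\zeta]$-module $J(K)$ has rank $r$.
Let $S$ be the set of primes dividing $nhD$. For a number field $E$, let $G_E$ be
the Galois group of its maximal extension unramified outside $S$. Since $J$ has
good reduction outside $S$,
$$r\le\dim_{\bF_n}J(K)/\phi J(K)\le\dim H^1(G_K,J[\phi]).$$

Let $M$ be the permutation module over $\bF_n$ on the roots of $f$, and let $M_0$
be the submodule of elements of sum zero. Then $J[\phi]\cong M_0/\bF_n$
(\cite[section 6]{PS}). Write $K[x]/(f)=\prod E_i$ as a product of fields. The
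long exact sequences and Shapiro's lemma give
$$r\le1+\dim H^2(G_K,\bF_n)+\sum_i\dim H^1(G_{E_i},\bF_n).$$
Let $E$ be a number field containing $\zeta$, with class number $h_E$,
discriminant $\Delta_E$, and $s_E$ primes above $S$. By Kummer theory and class
field theory (\cite[VIII.3]{NSW}), both $H^1(G_E,\bF_n)$ and $H^2(G_E,\bF_n)$ have
dimension at most $s_E+[E:\bQ]+\log_nh_E$.

Every ideal class of $E$ contains an integral ideal of norm at most
$|\Delta_E|^{1/2}$, so that
$h_E\le\zeta_E(2)|\Delta_E|\le2^{[E:\bQ]}|\Delta_E|$. The algebra $\bQ[x]/(f)$
contains an order of discriminant $D$ (see \cite{BM}). Tensoring this order with
$\bZ[\zeta]$, we find that $\prod|\Delta_{E_i}|\le|D|^nn^{n^2}$. Finally,
$|\Delta_K|\le n^n$, $\sum[E_i:\bQ]\le n^2$, and $\sum s_{E_i}\le n^2|S|$. The
lemma follows. \qed

\begin{thm}\label{thm.prime}
Let $F\in\bZ[x,y]$ be a binary form of prime degree $n\ge5$ and discriminant
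$D\ne0$, and let $h\ne0$. Then
$$N(F,h)\le n^{C+C\omega(hD)/n^2}\,|D|^{C/n^3}.$$
\end{thm}

\noindent{\bf Proof:} Substitute the bound of \ref{lem.descent} in
\ref{pro.rank}. \qed

\begin{example}
The form $x^n+y^n$ has $|D|=n^n$. So if $n\ge5$ is prime, every nonzero integer
$h$ is a sum of two coprime $n$-th powers in at most $n^{C+C\omega(h)/n^2}$ ways.
\end{example}

\begin{remark}
The primality of $n$ is used only in \ref{lem.descent}. For any $n$,
Proposition \ref{pro.rank} bounds $N(F,h)$ by a polynomial in $n$ as soon as
$r=O(g^2)$, $\omega(hD)=O(n^2)$, and $\log|D|=O(n^3\log n)$. We do not know
whether $N(F,h)\le n^{C+C\omega(h)/n^2}$ holds for all $F$ and $h$.
\end{remark}

\end{document}
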